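# Factorial acceleration in the driven power-law oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-energy dynamics of an oscillator whose confining power oscillates around the harmonic value with amplitude $\beta_1$. Simulations had indicated exponential energy growth. We prove that the growth is faster. At every driving frequency and amplitude, the energy after $n$ periods is $[(\beta_1/e+o(1))\,n\ln n]^{2n}$ for a set of initial conditions whose density tends to one at high energy. Asymptotically, no trajectory exceeds this law by more than a factor of four per period, and this bound is attained. Bounded and exponentially growing trajectories also exist at arbitrarily high energy, but they have density zero.

## I. Introduction

How fast can a periodic drive feed energy into a confined particle? With one degree of freedom and smooth driving, it often cannot do so indefinitely. Invariant curves bound all motions in the smooth Fermi–Ulam model [1] and in a large class of superquadratic potentials [2]. A singularity in the wall motion can destroy these curves and produce an escaping set of infinite measure [3].

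Two-dimensional billiards can accelerate exponentially [4,5]. Zhou [6] proved this outside a set of finite measure for a resonant billiard with moving slits. Karagulyan and Zhou [7] proved it on a set of infinite measure for a switching billiard. These are the fastest rates that we know to have been proved for typical high-energy orbits of a periodically driven confined particle.

Schmelcher [8] introduced the time-dependent power-law oscillator (TPO), in which the exponent of the potential is driven. His finite-time simulations showed exponential growth at sufficiently large amplitude, and he conjectured that it occurs in an infinitely large part of phase space. We are not aware of a proof of even one unbounded trajectory for this model.

We prove that the accelerating set has infinite area, and we find its exact growth law, which is factorial. The mechanism is as follows. While the potential is superquadratic, the action $I$ is almost conserved. When the exponent falls through the harmonic value, the particle is released within a time of order $1/\ln I$. It then flies freely until it is captured again. One period acts approximately as

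$$I\ \longmapsto\ (k\ln I)^2\sin^2\theta\cdot I,$$

where $\theta$ is the phase at release and $k$ is an explicit constant.

Several tools are borrowed. Using an angle as the independent variable is standard in boundedness theory [2]. We use the classical amplitude–phase (Ermakov) transformation, and the fact that a symmetric one-step map has even order. Following nearly horizontal curves while removing critical sets is the method of Refs. [9–11].

Section II defines the model and its instantaneous action. Section III states the theorem, proves it, and compares it with Ref. [8]. Section IV contains our conclusions.

## II. Setup, Hamiltonian and static action

The Hamiltonian is

$$\mathcal H=\frac{p^2}{2}+\alpha\,(q^2+C)^{\beta(t)},\qquad \beta(t)=\beta_0+\beta_1\sin(\omega t+\chi),$$

with $\alpha,\omega>0$ and $|\beta_0-1|<\beta_1$. We fix the time origin by $\sin\chi=(1-\beta_0)/\beta_1$ and $|\chi|<\pi/2$.

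We allow any $C>0$, in which case $\mathcal H$ is real analytic. We also allow $C=0$ if $\beta_1<\beta_0$. In that case we consider solutions that avoid $q=p=0$, and continue them through $q=0$ by using $q$ as the independent variable.

Let $T=2\pi/\omega$, $\Delta=(\pi+2\chi)/\omega$ and $\tau=T-\Delta$. Then $\beta>1$ on $(0,\tau)$, $\beta<1$ on $(\tau,T)$, and $\beta(\tau-t)=\beta(t)$. With $b=\dot\beta(0)=-\dot\beta(\tau)$, set

$$k=\frac{b\Delta}{\pi}=\Big(1+\frac{2\chi}{\pi}\Big)\beta_1\cos\chi .$$

For the case $\beta_0=1$ of Ref. [8], $\chi=0$ and $k=\beta_1$.

Rescaling time leaves $k$ unchanged and gives $\alpha=1/2$. We therefore work with

$$E=\tfrac12p^2+V,\qquad V=\tfrac12\big[(q^2+C)^\beta-C^\beta\big].$$

All estimates involve a large *level* $L$, which is approximately the logarithm of the action. Put

$$M=e^{L/2},\quad \lambda=\frac{bL}{2},\quad R=L^{3/5},\quad \delta=\frac{\ln^2L}{L},\quad \eta=\delta R,\quad w=L^{-11/10},\quad z(t)=\frac{e^{-\lambda(t-\tau)}}{\lambda}.$$

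The *release window* consists of the times with $z(t)\in[R/2,2R]$. The *capture window* is its image under $t\mapsto\tau-t$, modulo $T$. Constants $c>0$ and those implied by $O$ and $\lesssim$ depend only on the model parameters. Unless $n\to\infty$ is indicated, $o(1)$ refers to $L\to\infty$.

For $\beta\ge1$, the positive inverse of the potential is $Q(V,t)=[(2V+C^\beta)^{1/\beta}-C]^{1/2}$. With $Q_0=(2V)^{1/(2\beta)}$,

$$|(V\partial_V)^i\partial_t^jQ|\lesssim Q_0\,(1+|\ln V|)^j. \tag{1}$$

Indeed, for $V\ge1$ the ratio $Q/Q_0$ is a smooth function of $(\beta,V^{-1},V^{-1/\beta})$ that equals one when the last two arguments vanish. For $V\le1$ and $C>0$, the ratio $Q/\sqrt V$ is smooth in $(\beta,V)$.

The action and frequency of the frozen system are

$$I=\frac{\sqrt{2E}}{\pi}\int_0^\pi Q(E\sin^2\psi,t)\sin\psi\,d\psi,\qquad \Omega=1/I_E .$$

Write $\ell=\ln I$ and $g=(\beta-1)/(\beta+1)$. For $|\ell-L|\le10\ln L$, split the integral at $E\sin^2\psi=\sqrt E$ and compare $Q$ with $Q_0$. This gives

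$$\ell=\frac{\beta+1}{2\beta}\ln 2E+\ln c_\beta+O(e^{-cL}),\qquad \ln\Omega=g\ell+\nu(\beta)+O(e^{-cL}). \tag{2}$$

Here $c_\beta=\pi^{-1}\int_0^\pi\sin^{1+1/\beta}\psi\,d\psi$, and $\nu$ is smooth with $\nu(1)=0$. The error bounds also hold for any fixed number of derivatives in $t$ and $\ln E$.

## III. Results and discussion

### A. The growth law

Let $E_n$ be the value of $\mathcal H$ at time $nT$.

**Theorem.** *For all parameters allowed in Sec. II, the following statements hold.*

*(a) The set $\mathcal A$ of initial conditions at $t=0$ for which*

$$\lim_{n\to\infty}\frac{E_n^{1/n}}{(n\ln n)^2}=\Big(\frac ke\Big)^2 \tag{3}$$

*has infinite area. Its complement occupies a fraction $O((\ln E)^{-1/10})$ of $\{E_0\le E\}$ as $E\to\infty$.*

*(b) Every solution satisfies $\limsup_n E_n^{1/n}/(n\ln n)^2\le4(k/e)^2$.*

*(c) Every number in $(0,4(k/e)^2]$ is the limit of $E_n^{1/n}/(n\ln n)^2$ for some solution. Every positive number is the limit of $n^{-1}\ln E_n$ for some solution. There are bounded solutions with $\inf_nE_n$ arbitrarily large.*

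We first follow trajectories through the stages of one period, then construct the Poincaré map, and finally iterate it.

### B. Trajectories under strong confinement

Let $P$ send a zero $(t,\ell)$ of $q$ to the next zero. We identify $(q,p)$ with $(-q,-p)$. In this subsection $t$ lies in or between the capture and release windows, and $|\ell-L|\le10\ln L$. Put $s=Lt$ and $\varepsilon=\pi L/\Omega$. By Eq. (2), $\varepsilon\lesssim1/R$.

**Lemma 1.** *In the coordinates $(s,\ell)$, the map $P$ differs by $O(\varepsilon^3)$ in $C^1$ from the time-one map of the vector field $(\varepsilon,0)$.*

*Proof.* Write $p=\sqrt{2E}\cos\psi$ and $q=Q(E\sin^2\psi,t)$, with $0\le\psi\le\pi$. Since $\dot E=-Q_t/Q_V$, the variable $Z=(s,\ln E)$ satisfies

$$\frac{dZ}{d\psi}=\frac{X}{1-W},\qquad X=\sin\psi\,\Big(L\sqrt{2E}\,Q_V,\ -\sqrt{2/E}\,Q_t\Big),\qquad W=\frac{Q_t\cos\psi}{\sqrt{2E}} .$$

By Eqs. (1) and (2), $W$ and its $Z$-derivatives up to order three are $O(\varepsilon)$. The corresponding derivatives of $X$ are bounded by a constant times

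$$\varepsilon\,(\sin\psi)^{1/\beta_{\max}-1}(1+|\ln\sin\psi|)^4,$$

which is integrable. Moreover, $\varepsilon$ changes by a bounded factor when $Z$ changes by a bounded amount. Picard iteration therefore gives, in $C^1$,

$$Z(\pi)=Z+\bar X+\int_0^\pi WX\,d\psi+\iint_{\psi'<\psi}\partial_ZX(\psi)\,X(\psi')\,d\psi'd\psi+O(\varepsilon^3),$$

where $\bar X=\int_0^\pi X\,d\psi$.

Under $\psi\mapsto\pi-\psi$, $X$ is even and $W$ is odd. Hence the single integral vanishes and the double integral equals $\frac12(\partial_Z\bar X)\bar X$. This is the expansion of the time-one map of $\bar X$.

Because $\pi I_E$ is the frozen half-period, $\bar X=(\pi LI_E,-\pi I_t/E)$. This field conserves $I$. Finally, the change from $Z$ to $(s,\ell)$ and its inverse have bounded derivatives. ∎

**Lemma 2.** *Along an orbit $(t_i,\ell_i)$ of $P$ in this region, $\ell$ changes by $O(R^{-2})$. Suppose that $t_0$ is in the capture window and $t_N$ is in the release window. For a tangent vector $(t_i',\ell_i')$, put $x_i=\Omega t_i'/\pi$ and $y_i=\ell_i'$. If $|x_0|\le|y_0|$, then*

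$$x_N=-\mathcal G(\ell_0)\,y_0\,(1+O(R^{-2})),\qquad |y_N|\lesssim R^{-3}|x_N|,$$

*where $\mathcal G(\ell)=\pi^{-1}\int_0^\tau g\,e^{g\ell+\nu}\,dt\ge e^{cL}$.*

*Proof.* Let $d_i=1+L\min(t_i-t_0,\,t_N-t_i)$. The function $g$ is unimodal on $[0,\tau]$ and has nonzero slope at both ends. Thus $\varepsilon_i\lesssim R^{-1}e^{-cd_i}$ as long as $|\ell_i-\ell_0|\le1$. The steps in $s$ are comparable to $\varepsilon_i$, so

$$\sum_i\varepsilon_i^{\,j}d_i^2\lesssim R^{1-j}\qquad(j=2,3,4). \tag{4}$$

Lemma 1 and the case $j=3$ give the bound on the change of $\ell$, which also closes the assumption $|\ell_i-\ell_0|\le1$. The same argument applies to shorter orbit segments.

The time-one map in Lemma 1 is determined by $\int ds/\varepsilon=1$. Differentiating this relation gives

$$x_{i+1}=x_i-\gamma_iy_i+O(\varepsilon_i^3|x_i|+\varepsilon_i^2|y_i|),\qquad y_{i+1}=y_i+O(\varepsilon_i^4|x_i|+\varepsilon_i^3|y_i|),$$

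where $\gamma_i=\pi^{-1}\int_{t_i}^{t_{i+1}}\Omega_\ell(t,\ell_i)\,dt$. Put $G_i=\sum_{j<i}\gamma_j$. By Eq. (2), $G_N=\mathcal G(\ell_0)(1+O(R^{-2}))$, since the omitted ends of the integral contribute only a power of $L$.

Set $h_i=G_i$ before time $\tau/2$ and $h_i=G_i-G_N$ afterwards. Monotonicity of $g$ on each half gives $|h_i|\lesssim d_i/\varepsilon_i$. In the variables $(x_i+h_iy_i,\,Ry_i)$, each step is the identity plus a matrix with entries

$$O\begin{pmatrix}\varepsilon_i^3d_i&\varepsilon_i^2d_i^2/R\\ R\varepsilon_i^4&\varepsilon_i^3d_i\end{pmatrix}.$$

By Eq. (4), the product over either half is the identity plus $O(R^{-2})$. The switch of $h_i$ in the middle subtracts $G_Ny$ from the first variable. Composing these three maps, and using $h_0=h_N=0$, proves the lemma. ∎

### C. Release, free flight and capture

Near $t=\tau$ we compare the motion with $\ddot q+\lambda^2z^2q=0$. With $\kappa=2\lambda/\pi$, two solutions are

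$$y_1=-\frac{J_0(z)}{\sqrt\kappa}=\rho\sin\varphi,\qquad y_2=-\frac{Y_0(z)}{\sqrt\kappa}=\rho\cos\varphi .$$

Here $\dot\varphi=\rho^{-2}$ and $\varphi\to0^-$ as $z\to0$.

We use the following standard facts [12]. The function $\lambda z\rho^2$ is bounded. For large $z$ it equals $1+O(z^{-2})$ and has $z$-derivative $O(z^{-3})$, and $-\varphi=z+\pi/4+O(1/z)$. For small $z$,

$$\sqrt\kappa\,y_1=-1,\qquad \sqrt\kappa\,y_2=\kappa(t-\tau)+\tfrac2\pi(\ln2\lambda-\gamma_{\rm E}), \tag{5}$$

up to errors $O(z^2|\ln z|)$, which persist under $z\partial_z$. Here $\gamma_{\rm E}$ is Euler's constant.

Define coordinates $A=(A_1,A_2)$ by

$$(q,p)=A_1(y_1,\dot y_1)+A_2(y_2,\dot y_2).$$

At a zero of $q$ with $p>0$, $A$ equals

$$a=r(\cos\theta,\sin\theta),\qquad \theta=-\varphi(t),\quad r=\rho p .$$

We regard $\theta$ as a real number, so that it determines the time of the zero.

In the release window, $\Phi=\ln(r^2/2)-\ell=\ln(\rho^2E/I)$ satisfies

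$$\Phi=O(\delta),\qquad \partial_\theta\Phi=O(R^{-2}),\qquad \partial_\ell\Phi=g+O(e^{-cL}). \tag{6}$$

The same estimates hold for $\ln(\rho^2\Omega)$. To see this, use Eq. (2), $|t-\tau|\lesssim\ln L/L$, and $\ln(\lambda z)=-\lambda(t-\tau)$. They give $\ln(\Omega/\lambda z)=O(\delta)$, with time derivative $O(\ln L)$. One then multiplies this derivative by $\rho^2\asymp(LR)^{-1}$.

Put $\sigma=50\ln L/\lambda$. Let $\Psi$ send a zero $a$ in the release window to the value of $A$ at the final time $\tau+\sigma$, or alternatively at the final time $\tau$.

**Lemma 3.** *For $L^{-2}\le r/M\le L^2$ and either final time,*

$$|\Psi(a)-a|\lesssim\eta r,\qquad \|D\Psi-1\|\lesssim\eta,\qquad \|D\Psi(a)-D\Psi(\tilde a)\|\lesssim\eta\,d^{4/5},$$

*whenever $d=|\theta-\tilde\theta|+|\ln(r/\tilde r)|\le5$.*

*Proof.* First let $C>0$. Set $\xi=q/\rho=A_1\sin\varphi+A_2\cos\varphi$. The exact equation of motion is

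$$\frac{dA}{d\varphi}=-f(\xi,\varphi)\,(\cos\varphi,-\sin\varphi),\qquad f=\rho^3\big[V_q(\rho\xi,t)-\lambda^2z^2\rho\xi\big].$$

Throughout this stage,

$$|\beta-1|\lesssim\frac{\ln L}{L},\qquad L^{-1}\le\rho\le1,\qquad e^{L(\beta-1)}=\lambda^2z^2(1+O(\delta)).$$

We also have

$$V_{qq}=\beta(q^2+C)^{\beta-1}\Big[1+\frac{2(\beta-1)q^2}{q^2+C}\Big],\qquad |V_{qqq}|\lesssim\frac{|\beta-1|(q^2+C)^{\beta-1}}{|q|}.$$

For $u=|\xi|/r\lesssim1$, the inequality $|e^x-1|\le|x|e^{|x|}$ gives

$$\big[(q^2+C)/M^2\big]^{\beta-1}=1+O(\delta u^{-1/20}).$$

Consequently,

$$f(0,\varphi)=0,\qquad |f_\xi|+|\xi f_{\xi\xi}|\lesssim\delta u^{-1/20},\qquad |f|\lesssim\delta r. \tag{7}$$

The $\varphi$-interval has length $O(R)$, so $|A-a|\lesssim\eta r$. Next, $\xi=|A|\sin(\varphi+\arg A)$, and $\varphi+\arg A$ increases at rate $1+O(\delta)$. Therefore $\int u^{-j}d\varphi\lesssim R$ for every fixed $j<1$.

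The vector field vanishes at the initial zero, so $D\Psi$ is the fundamental matrix of the variational equation. Since $\int|f_\xi|\,d\varphi\lesssim\eta$, Gronwall's inequality gives $\|D\Psi-1\|\lesssim\eta$. The same bound holds at intermediate times.

Two solutions thus satisfy $|\xi-\tilde\xi|\lesssim dr$ on their common time interval. Use the bound on $f_{\xi\xi}$ when $|\xi-\tilde\xi|\le\frac12\min(|\xi|,|\tilde\xi|)$, and the bound on $f_\xi$ otherwise. This yields

$$|f_\xi(\xi)-f_\xi(\tilde\xi)|\lesssim\delta\,d^{4/5}\big(u^{-17/20}+\tilde u^{-17/20}\big).$$

Its integral is $O(\eta d^{4/5})$. The interval between the two starting times contributes $O(\delta d^{19/20})$. Gronwall's inequality proves the last estimate.

All bounds are uniform for $0<C\le1$, so they pass to $C=0$ by the Arzelà–Ascoli theorem. The limiting solutions have only simple zeros and are therefore unique. ∎

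The reflection $t\mapsto T+\tau-t$, $p\mapsto-p$ turns capture into release. It defines coordinates $B$ near $t=T$. The capture map is a local inverse of $\Psi$ in these coordinates. By Lemma 3 and the contraction principle, this inverse exists for $2L^{-2}\le|B|/M\le L^2/2$, once we choose a lift of $\arg B$ near the middle of the window.

**Lemma 4.** *If $1/2\le|A|/M\le2$ at time $\tau+\sigma$, then at time $T-\sigma$*

$$B=\Sigma A+O(L^{-5}M),\qquad \Sigma=\begin{pmatrix}1&-\Lambda\\0&-1\end{pmatrix},\qquad \Lambda=kL+\tfrac4\pi(\ln bL-\gamma_{\rm E}).$$

*Where $|A_2|\ge wM$, this map is $C^1$ and its derivative is $\Sigma+O(L^{-5})$.*

*Proof.* For exactly free motion, equating Eq. (5) with its reflection gives $B=\Sigma A$. At the two end times $z=L^{-50}/\lambda$, so the errors in Eq. (5) are negligible.

Put $x=q/M$, $v=\dot x$, $U=V/M^2$ and $\mathcal E=v^2/2+U$. During the flight, $e^{L(\beta-1)}\lesssim L^{-100}$. For $|x|\le L^2$ this gives

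$$|U|+|U_t|+|U_{tt}|\le L^{-90}.$$

Here the region $q^2+C\le1$ contributes only $O(M^{-2})$. At the two end times $\beta$ is near one, so also $|U_x|\le L^{-90}$ there.

Since $\dot{\mathcal E}=U_t$, the quantity $v^2$ changes by $O(L^{-90})$. Hence $v$ changes by $O(L^{-45})$, and $x$ stays in the stated range. The changes of coordinates have norm $O(L)$, so the first assertion follows.

If $|A_2|\ge wM$, then $|v|\ge1/L$ and we can use $x$ as the independent variable:

$$\frac{dt}{dx}=\frac1v,\qquad \frac{d\mathcal E}{dx}=\frac{U_t}{v},\qquad v=\pm\sqrt{2(\mathcal E-U)} .$$

These equations are continuous in $x$ and $C^1$ in $(t,\mathcal E)$, even when the force is singular. Variations at fixed $x$ obey

$$\frac{dt'}{dt}=-\frac{\mathcal E'-U_tt'}{v^2},\qquad \frac{d\mathcal E'}{dt}=U_{tt}t'-U_t\,\frac{\mathcal E'-U_tt'}{v^2}.$$

The coefficients differ from those of free motion by $O(L^{-80})$, and the free propagator has norm $O(L^2)$.

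At the end times, these variations are related to those at fixed time by $t'=-x'/v$ and $\mathcal E'=vv'+U_xx'+U_tt'$. These relations and their inverses have norm $O(L)$, and differ from the free ones by $O(L^{-80})$. The total error is therefore $O(L^{-5})$. ∎

### D. The Poincaré map

A *standard curve of level $L$* is a $C^1$ graph $\ell(\theta)$, $\theta\in J$, of zeros of $q$ in the release window, with three properties:

- it takes the value $L$;
- $|\ell'|\le R^{-2}$;
- the endpoints of $J$ are within $L^{-1/3}$ of $(j+\frac14)\pi$ and $(j+\frac54)\pi$ for some integer $j$.

We give it the probability measure $d\theta/|J|$.

**Lemma 5.** *Let $(t(\mu),\ell(\mu))$ be a compact $C^1$ curve in the capture window, with $|\ell-L|\le5\ln L$, $\ell'\ne0$ and $\Omega|t'|\le|\ell'|$. It splits into finitely many arcs, on each of which $\ell$ varies by $O(e^{-cL})$. Apart from the two end arcs, each is mapped by an iterate of $P$ onto a standard curve of level $L_j=\ell+o(1)$. On that arc,*

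$$|d\theta/d\mu|=K_j\,|\ell'(\mu)|\,(1+O(R^{-2})),$$

*where $K_j$ is constant.*

*Proof.* Let $t_b$ be the time in the release window at which $\theta=(\lfloor R/\pi\rfloor+\frac54)\pi$. Let $N(\mu)$ be the first index with $t_N\ge t_b$.

By Lemma 2, $t_N'$ has the sign of $-\ell'$. Hence $N$ changes only by isolated unit jumps, all in the same direction. Between consecutive jumps, $t_N$ sweeps the interval from $t_b$ to the next zero after a zero at $t_b$. By Lemma 1 and Eq. (6), this interval has $\theta$-length $\pi+O(1/R)$.

Lemma 2 now shows that $\ell$ varies by $O(e^{-cL})$ on each arc, including the end arcs. It also shows that the image has slope $O(R^{-3})$.

Take for $L_j$ a value of $\ell$ on the image. Replacing $L$ by $L_j$ changes $z$ by a factor $1+O(\delta)$, and hence changes $\theta$ by $O(\eta)=o(L^{-1/3})$. The image is therefore standard.

Finally, $d\theta/d\mu=-\pi x_N/(\rho^2\Omega)$. The derivative formula follows from Lemma 2, Eq. (6) and $0\le(\ln\mathcal G)'\le1$. ∎

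**Proposition.** *Let $\Gamma$ be a standard curve of large level $L$. Apart from a fraction $O(w)$, it consists of finitely many arcs $\Gamma_j$. In the next period, each $\Gamma_j$ is mapped diffeomorphically onto a standard curve of level*

$$L_j=L+2\ln(kL)+\zeta_j,\qquad -O(\ln L)\le\zeta_j\le o(1).$$

*There are weights $m_j$ such that a subset of measure $x$ of the $j$th image has a preimage of measure at most $m_jx$. They satisfy*

$$1-O(w)\le\sum_jm_j\le1+O(R^{-2}\ln L), \tag{8}$$

$$\sum_jm_je^{s\zeta_j}=\frac1\pi\int_0^\pi|\sin\theta|^{2s}d\theta+o(1)\qquad(|s|\le\tfrac14). \tag{9}$$

*Every number in $[-\frac1{20}\ln L,\ 2\ln(kL)]$ lies within $o(1)$ of some $L_j-L$.*

*Proof.* **Release.** Primes denote $d/d\theta$ along $\Gamma$. By Eq. (6), $r'/r=O(R^{-2})$. Fix a value $r_*=\sqrt2M(1+o(1))$ of $r$. At time $\tau+\sigma$, Lemma 3 gives

$$A/r_*=(\cos\theta,\sin\theta)+O(\eta),\qquad A'/r_*=(-\sin\theta,\cos\theta)+h(\theta),$$

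where

$$|h|\lesssim\eta,\qquad |h(\theta)-h(\tilde\theta)|\lesssim\eta|\theta-\tilde\theta|^{4/5}+R^{-2}. \tag{10}$$

Put $S=(A_2-A_1/\Lambda)/r_*$. Then $S=\sin\theta+O(\eta)$, and $S'-\cos\theta$ also obeys Eq. (10).

**Critical set.** Suppose that $|S'|\le x\le1/4$ at both $\theta$ and $\tilde\theta$. Both points are then near the single zero of the cosine in $J$, so

$$|\theta-\tilde\theta|\lesssim x+R^{-2}+\eta|\theta-\tilde\theta|^{4/5}.$$

Since $R^{-2}+\eta^5=o(w)$, we conclude that

$$\operatorname{diam}\{|S'|\le x\}\lesssim x\qquad(w\le x\le1/4). \tag{11}$$

The functions $S$ and $A_2/r_*$ each have one zero in $J$, with derivative near $\pm1$ there. After removing three intervals of length $O(w)$, we thus have

$$|S|,\ |S'|,\ |A_2|/r_*\ \ge w$$

on at most four remaining intervals.

**Capture.** On these intervals, Lemma 4 gives $B=(-\Lambda r_*S,\,-A_2)+O(L^{-5}M)$ in $C^1$. Since $A_2/r_*=S+O(1/L)$ in $C^1$,

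$$|B_2/B_1|+|B_2'/B_1'|\lesssim L^{-1}+L^{-2}w^{-1}=o(\eta).$$

Let $a_+=\Psi^{-1}(B)$, with polar coordinates $(r_+,\theta_+)$ and logarithmic action $\ell_+$. Lemma 3 gives $a_+=B+O(\eta|B|)$ and $a_+'=B'+O(\eta|B'|)$. Hence

$$r_+=\Lambda r_*|S|(1+O(\eta)),\qquad \frac{r_+'}{r_+}=\frac{S'}{S}(1+O(\eta)),\qquad |\theta_+'|\lesssim\eta\Big|\frac{S'}{S}\Big| .$$

By Eq. (6), $\ell_+'=(2+o(1))S'/S$, and Lemma 5 applies to each interval. It produces the arcs $\Gamma_j$, with

$$\zeta_j=\ln S^2+o(1)\quad\text{on }\Gamma_j. \tag{12}$$

Since $|\ell_+'|\gtrsim w$, all arcs have length $O(e^{-cL})$, after decreasing $c$. This includes the at most eight discarded end arcs.

**Distortion.** On one arc, Eq. (10) and Lemma 4 show that $B'$ varies by $O(LR^{-2}r_*)$, whereas $|B'|\asymp L|S'|r_*$. The quantities $a_+/r_*$, $\theta_+$ and $D\Psi(a_+)$ vary by exponentially small amounts. For the last of these we use the Hölder bound in Lemma 3.

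It follows that $r_+'/r_+$ is constant on the arc up to a factor $1+O(R^{-2}/|S'|)$. The same holds for $\ell_+'$, because Eq. (6) gives

$$(1+g+O(e^{-cL}))\,\ell_+'=2r_+'/r_++O(R^{-2})\,\theta_+'.$$

By Lemma 5, it also holds for the derivative of the full return map. Note that $R^{-2}/|S'|\le L^{-1/10}$, and that $S'$ is constant on the arc up to a factor $1+o(1)$.

Define $m_j$ as the measure of $\Gamma_j$ times the ratio of the largest to the smallest modulus of this derivative. These weights have the required preimage property. By Eq. (11),

$$\sum_jm_j\le1+O(R^{-2})\int_{|S'|\ge w}\frac{d\theta}{|S'|}=1+O(R^{-2}\ln L).$$

This proves the upper bound in Eq. (8). The lower bound holds because $m_j$ is at least the measure of $\Gamma_j$.

Equation (9) follows from Eq. (12) and $S=\sin\theta+O(\eta)$. The required uniform integrability holds because $|S|$ is at least a constant times the distance to its zero.

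Finally, $|S|$ takes all values from $0$ to $1-o(1)$, we have $|S'|\le2$, and only a length $O(w)$ was removed. Thus every value in $[L^{-21/20},1]$ is attained on some $\Gamma_j$ up to a factor $1+o(1)$. With Eq. (12), this proves the last assertion. ∎

### E. Phase space volumes and energy gain

We now prove the theorem. Fix a large $L_*$ and iterate the proposition. Call a point *lost* if at some step it is removed or reaches a level below $L_*$.

**Few points are lost.** Equation (9) gives $\sum m_j|\zeta_j|=O(1)$. Taylor expansion and Eq. (8) then yield

$$\sum_jm_jL_j^{-1/10}\le L^{-1/10}\Big[1-\frac{\ln L}{5L}+O(1/L)\Big].$$

The fraction removed in one step is $O(w)=L^{-1/10}O(1/L)$. For $L\ge L_*$ we therefore have

$$\text{removed fraction}+\sum_jm_j(L_*/L_j)^{1/10}\le(L_*/L)^{1/10}.$$

By induction on the number of periods, the total lost fraction of a standard curve is at most $(L_*/L)^{1/10}$.

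**Almost every surviving point escapes.** From now on, let $L_n$ be the successive levels of a surviving point, and write

$$L_{n+1}=L_n+2\ln(kL_n)+\zeta_n. \tag{13}$$

For $L_*$ large, Eq. (9) gives

$$\sum_jm_je^{-(L_j-L)/4}=O(L^{-1/2})\le e^{-1}.$$

Iterating this bound and applying Markov's inequality, the survivors with $L_n\le L_0+n$ have measure at most $e^{-3n/4}$. By the Borel–Cantelli lemma, $L_n\ge n$ eventually, for almost every survivor.

**The mean of $\zeta_n$.** The logarithm of the main term in Eq. (9) is $-s\ln4+O(s^2)$. Given $\iota>0$, we can therefore choose $s>0$ and $L_\iota$ so that

$$\sum_jm_je^{\pm s(\zeta_j+\ln4)}\le e^{s\iota/2}\qquad(L\ge L_\iota).$$

On any standard curve, consider the points that survive above level $L_\iota$ for $n$ steps. Those with $|\sum_{i<n}(\zeta_i+\ln4)|>\iota n$ have measure at most $2e^{-s\iota n/2}$.

Apply Borel–Cantelli on each of the countably many image curves. Since $L_n\to\infty$ almost everywhere, the mean of $\zeta_n$ tends to $-\ln4$ for almost every survivor.

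**Summation.** Suppose that Eq. (13) holds, that $L_n\ge n$ eventually, and that $\zeta_n$ is bounded above with limiting mean $\bar\zeta$. The upper bound first gives $L_n\lesssim n\ln n$. Hence $\ln L_n=\ln n+O(\ln\ln n)$, and Eq. (13) gives $L_n\sim2n\ln n$. Summing once more,

$$L_n=2n\ln\frac{2k\,n\ln n}{e}+\bar\zeta n+o(n). \tag{14}$$

At time $nT$, the coordinates $B$ and $(q,p)$ are related by a matrix whose norm and inverse norm are $O(\sqrt L)$. Lemmas 2 and 3 therefore give

$$\ln E_n=L_n+O(\ln L_n). \tag{15}$$

With $\bar\zeta=-\ln4$, Eqs. (14) and (15) give Eq. (3).

**Proof of (a).** At $t=0$ the energy is $(q^2+p^2)/2$. Consider a radial segment $e^\mu(q_0,p_0)$, where $0\le\mu\le1$ and $q_0^2+p_0^2=2e^L$. It is also radial in the coordinates $B$, and $L^{-1}\le|B|/M\le L$.

Apply the inverse of Lemma 3 with final time $\tau$. The resulting curve in the capture window has $\ell'=2+o(1)$ and $\Omega t'=O(\eta)$. By Lemma 5, all but an exponentially small part of it maps with bounded distortion onto standard curves of level $L+O(\ln L)$.

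Thus Eq. (3) fails on a fraction $O(L^{-1/10})$ of the segment. The set $\mathcal A$ is Borel, because each $E_n$ is continuous on its open domain. Integrating over directions and summing over annuli proves (a).

**Proof of (b).** For an arbitrary solution, let $L_n$ now denote its logarithmic action at time $nT+\tau/2$.

If $L_n$ is large, Lemmas 2 and 3 give $|A|=\sqrt2M(1+o(1))$ after release. Both $\Sigma$ and $\Sigma^{-1}$ have norm $kL(1+o(1))$. The first part of Lemma 4, followed by capture and Lemma 2, gives

$$L_{n+1}\le L_n+2\ln(kL_n)+o(1).$$

No points need to be removed for this estimate.

If $L_n$ is bounded above, so are $L_{n+1}$ and $E_n$. Indeed, $|\partial_t\mathcal H|\lesssim(1+\mathcal H)\ln(2+q^2)$, so $\ln\ln(3+\mathcal H+q^2)$ has bounded time derivative.

For every $\iota>0$, the sequence $L_n$ is therefore dominated by a solution of Eq. (13) with $\zeta_n=\iota$ and large initial value. Equation (15) still holds whenever $L_n$ is large. Now use Eq. (14) and let $\iota\to0$.

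**Proof of (c).** Start from a standard curve of large level obtained in (a). The last assertion of the proposition lets us prescribe each increment $L_{n+1}-L_n$ up to $o(1)$. The corresponding nested compact arcs have a common point.

- Prescribing $\zeta_n\to\bar\zeta$, for any $\bar\zeta\le0$, gives the limit $4e^{\bar\zeta}(k/e)^2$ by Eq. (14).
- Prescribing a constant positive increment gives exponential growth at that rate.
- Prescribing $+1/2$ when $L_n\le L_0$ and $-1/2$ otherwise keeps $|L_n-L_0|\le1$.

This completes the proof. ∎

### F. Comparison with the simulations and the high-frequency regime

The geometric mean of the gain per period is asymptotically $(\frac12k\ln E)^2$. It changes slowly, so a semilogarithmic plot over a few periods looks nearly straight. For $k=0.9$ and $E=10^{10}$, this expression is about $10^2$, the size of gain reported in Ref. [8]. This is only a consistency check, since our estimates give no numerical error bound at that energy.

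The proof also determines the energy within a period. For almost every surviving point and each fixed $t\in[0,T)$, Eq. (2) and Lemmas 3 and 4 give

$$\frac{\ln E(nT+t)}{2n\ln n}\ \longrightarrow\ \begin{cases}\dfrac{2\beta(t)}{\beta(t)+1},&\beta(t)\ge1,\\[2mm]1,&\beta(t)\le1.\end{cases}$$

These are the peaks and plateaus seen in Ref. [8].

There is no threshold in amplitude or frequency. The entirely regular sections observed for small $\beta_1$ cannot extend to arbitrarily large energy. Likewise, the integrable averaged potential of Ref. [8] cannot describe the high-energy motion at any fixed $\omega$.

## IV. Conclusions and outlook

The TPO accelerates a set of infinite area, as conjectured in Ref. [8], and the typical energy is $(n!)^{2+o(1)}$. The sharp constant in Eq. (3) is independent of the frequency, the coupling and the regularization. Superexponential acceleration is thus typical at high energy in a real-analytic, periodically driven system with one degree of freedom. The high-energy region nevertheless contains bounded trajectories as well.

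We have shown that the exceptional set has density zero, but not that it has finite area. The threshold $L_*$ is not explicit, and we do not claim that the exponent $1/10$ is optimal. Elliptic islands could lie in the intervals we removed. In a related accelerator their total area is finite or infinite depending on the parameters [13]. Deciding between these alternatives for the TPO remains open.
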